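\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\YM}{\mathrm{YM}}
\DeclareMathOperator{\sech}{sech}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\begin{document}

\title[A short proof of the gap eigenvalue theorem]{A short proof of the gap eigenvalue theorem for geometric wave equations on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorems of Lawrie, Oh and Shahshahani on the spectrum of the linearized operator for $k$-equivariant wave maps from $\Hp^2$ to $\Sp^2$ and for equivariant Yang-Mills fields on $\Hp^4$. A single trial function produces the gap eigenvalue and shows that it tends to zero. Three elementary supersolutions show that it is unique, that there is no accompanying threshold resonance, and that it is absent for maps reaching only slightly past the equator. The argument treats both equations and all $k\ge1$ together, and gives explicit constants independent of $k$.
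\end{abstract}

\maketitle

\section{Introduction}

We study the linearization about stationary solutions of
\begin{equation}\label{wave}
\psi_{tt}-\psi_{rr}-\coth r\,\psi_r+k^2\frac{g(\psi)g'(\psi)}{\sinh^2r}=0.
\end{equation}
The choice $g(\psi)=\sin\psi$ describes $k$-equivariant wave maps $\R\times\Hp^2\to\Sp^2$. The choice $k=2$, $g(\psi)=\psi-\psi^2/2$ describes equivariant $SU(2)$ Yang-Mills fields on $\R\times\Hp^4$. Each problem has a family of stationary solutions $Q$, indexed by $\la\ge0$. The substitution $\psi=Q+u\sinh^kr$ leads to the linearized equation $u_{tt}+H_Vu=0$, where
\begin{equation}\label{HV}
H_V:=-\p_{rr}-(2k+1)\coth r\,\p_r-k(k+1)+V(r).
\end{equation}
The potential $V$ is bounded, and $H_V$ is self-adjoint on the radial functions in $H^2(\Hp^{2k+2})$. Its essential spectrum is $[1/4,\infty)$. A \emph{threshold resonance} is a solution of $H_V\varphi=\frac14\varphi$ on $r>0$ for which $\varphi\sinh^{k+1/2}r$ is bounded but does not belong to $L^2(0,\infty)$.

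Lawrie, Oh and Shahshahani discovered that an eigenvalue appears in the gap $(0,1/4)$ when $\la$ is large. They proved this for $1$-equivariant wave maps in \cite{LOS1}, and for $k\ge2$ and Yang-Mills in \cite{LOS2}. Such an eigenvalue yields a time-periodic solution of the linearized equation. Its absence, together with that of a resonance, is the spectral input for the asymptotic stability theorems in \cite{LOS1,LLOS}. Our purpose is to give a simpler proof of the four theorems of \cite{LOS2}, which we state in the same order and in quantitative form.

\subsection{$k$-equivariant wave maps}
For an integer $k\ge1$, the harmonic maps and their potentials are
\[
Q_{\la,k}(r)=2\arctan\big(\la^k\tanh^k(r/2)\big),\qquad
V_{\la,k}=k^2\,\frac{\cos2Q_{\la,k}-1}{\sinh^2r}.
\]
Set $\Theta:=\la^k$, so that $Q_{\la,k}(\infty)=2\arctan\Theta$.

\begin{thm}\label{t:none}
Let $k\ge1$ and $0\le\Theta\le\sqrt{3/2}$. Then the spectrum of $H_{V_{\la,k}}$ is $[1/4,\infty)$ and is purely absolutely continuous. There is no eigenvalue and no resonance at $1/4$.
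\end{thm}

This covers all $\la\le1$, and more generally all maps with $Q_{\la,k}(\infty)\le\alpha_*:=2\arctan\sqrt{3/2}$. Note that $\alpha_*>\pi/2$. The main theorem concerns maps that cover most of the sphere.

\begin{thm}\label{t:main}
Let $k\ge1$ and $\Theta\ge e^{5/2}$. Then $H_{V_{\la,k}}$ has exactly one eigenvalue $\mu^2_{\la,k}$ and has no threshold resonance. The eigenvalue is simple, and
\[
0<\mu_{\la,k}^2<\frac1{2\log\Theta-1}\le\frac14 .
\]
In particular, $\mu^2_{\la,k}\to0$ as $\la\to\infty$.
\end{thm}

\begin{rem}
Both parts of \cite[Theorem 1.2]{LOS2} follow, with $\Lambda_0(k)=e^{5/(2k)}$, $\Theta^*=e^{5/2}$ and $\alpha^*=2\arctan e^{5/2}<\pi$. The constants have not been optimized. For instance, when $k=1$ the conclusion of Theorem~\ref{t:none} is known in the larger range $\la<\sqrt{15/8}$; see \cite{LOS1}.
\end{rem}

\subsection{Equivariant Yang-Mills fields}
Here $k=2$ in \eqref{HV}, and
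\[
Q_{\YM,\la}(r)=\frac{2\la^2\tanh^2(r/2)}{1+\la^2\tanh^2(r/2)},\qquad
W_\la=\frac{6Q_{\YM,\la}(Q_{\YM,\la}-2)}{\sinh^2r}.
\]

\begin{thm}\label{t:YMnone}
If $0\le\la\le\sqrt{4/3}$, then the conclusions of Theorem~\ref{t:none} hold for $H_{W_\la}$.
\end{thm}

\begin{thm}\label{t:YMmain}
If $\la\ge9$, then $H_{W_\la}$ has exactly one eigenvalue $\mu_\la^2$ and has no threshold resonance. The eigenvalue is simple, and
\[
0<\mu_\la^2<\frac{4\log(1+\la^2)}{\la^2}<\frac14 .
\]
In particular, $\mu_\la^2\to0$ as $\la\to\infty$.
\end{thm}

\begin{rem}
The uniqueness argument does not need $\la$ to be large. For every $\la\ge0$, each of these operators has at most one eigenvalue, and never has both an eigenvalue and a threshold resonance; see Proposition~\ref{p:one}.
\end{rem}

\begin{rem}
In \cite{LOS1,LOS2} the eigenvalue is found by contradiction, through Sturm oscillation theory and estimates on a rescaled integral equation. The cases $k=1$, fixed $k\ge2$, and $k\to\infty$ each require their own estimates. The uniformity in Theorem~\ref{t:none} comes from the spectral analysis of a limiting operator and a compactness argument. Here existence reduces to two integrals of rational functions, and uniformity in $k$ reduces to the inequalities $y\le k\sinh(y/k)\le\sinh y$.

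Several ingredients are taken from those papers: the zero energy solution $\p_\la Q$ and the idea of dividing by it, comparison with an explicit positive function for small $\la$, and the plan of proving uniqueness by excluding zeros. The coordinate $\log\tanh(r/2)$ and the first of the two inequalities above also appear in \cite{LOS2}. No result of \cite{LOS1,LOS2} is assumed below.

The remaining tools are classical. Identity \eqref{jacobi} is Jacobi's ground state substitution, and our cutoff argument is the null sequence method of criticality theory; see, e.g., \cite{PT}. The factor $\sqrt y$ in Section~\ref{s:spec} comes from the usual proof of Hardy's inequality. The operator $M$ in \eqref{M} is a P\"oschl-Teller operator \cite{PoT}, familiar from the sine-Gordon and $\phi^4$ kinks. The contribution of this paper is the choice of supersolutions and trial function to which these tools are applied.
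\end{rem}

\subsection{Brief outline of the paper}
Section~\ref{s:pre} puts the two problems in a common form and proves a comparison lemma. Section~\ref{s:spec} uses the lemma to prove Theorems~\ref{t:none} and~\ref{t:YMnone} and the uniqueness statements. Section~\ref{s:ex} evaluates the trial function and completes the proofs of Theorems~\ref{t:main} and~\ref{t:YMmain}.

\section{Preliminaries}\label{s:pre}

\subsection{Reduction to the half-line}
Let $V$ be $V_{\la,k}$ or $W_\la$. Multiplication by $\sinh^{k+1/2}r$ conjugates $H_V$ to a self-adjoint realization in $L^2(0,\infty)$ of
\[
\LL:=-\p_{rr}+\frac14+\frac{k^2-1/4}{\sinh^2r}+V(r).
\]
The coefficients are real, so we work with real-valued functions. Norms and inner products are those of $L^2((0,\infty),dr)$. We first record some standard facts.

\begin{lem}\label{l:std}
\leavevmode
\begin{itemize}
\item[(i)] For $E\in\R$, the solutions of $\LL\phi=E\phi$ that are bounded near $r=0$ form a one-dimensional space, and they are $O(r^{k+1/2})$ as $r\to0$.
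\item[(ii)] Every eigenfunction of $\LL$ is bounded.
\item[(iii)] The essential spectrum of $\LL$ is $[1/4,\infty)$, and the spectrum in $(1/4,\infty)$ is purely absolutely continuous.
\end{itemize}
\end{lem}

\begin{proof}
Since $V$ is analytic at $r=0$, this is a regular singular point with exponents $\frac12\pm k$. The method of Frobenius gives two solutions asymptotic to $r^{1/2\pm k}$. As $k\ge1$, the function $r^{1/2-k}$ is neither bounded nor square integrable near $0$. This proves (i), and shows that an eigenfunction $\phi$ is bounded near $0$. The equation gives $\phi''\in L^2(1,\infty)$, so $\phi\in H^2(1,\infty)\subset L^\infty(1,\infty)$. This proves (ii).

For (iii) we quote the following classical theorem \cite[Section 15]{W}. If $U$ is real, continuous and bounded below on $(0,\infty)$, and integrable on $(1,\infty)$, then every self-adjoint realization of $-\p_{rr}+U$ has essential spectrum $[0,\infty)$ and purely absolutely continuous spectrum in $(0,\infty)$. It applies to $\LL-\frac14$, whose potential is bounded below and is $O(e^{-2r})$ at infinity.
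\end{proof}

\begin{defn}
A \emph{mode} with energy $E\le1/4$ is a nonzero bounded solution of $\LL\phi=E\phi$ on $(0,\infty)$.
\end{defn}

Thus threshold resonances and eigenfunctions with eigenvalue at most $1/4$ are modes.

\subsection{A common form for the two operators}
Set
\[
(\kappa,\ell):=(k,1)\ \text{ for wave maps},\qquad(\kappa,\ell):=(1,2)\ \text{ for Yang-Mills}.
\]
In both cases $k=\kappa\ell$, and we write $\Theta:=\la^\kappa=e^a$. The variable
\[
y:=-\kappa\log\tanh(r/2)
\]
decreases from $\infty$ to $0$ as $r$ increases from $0$ to $\infty$. We have
\[
-\frac{dy}{dr}=\frac{\kappa}{\sinh r}=\kappa\sinh(y/\kappa)=:m(y).
\]
Since $\kappa\ge1$, comparison of power series gives
\begin{equation}\label{m}
y\le m(y)\le\sinh y .
\end{equation}
Next, put
\[
\tau:=\Theta^2e^{-2y}=\big(\la\tanh(r/2)\big)^{2\kappa},\qquad
S:=\frac{4\tau}{(1+\tau)^2}=\sech^2(y-a),
\]
where $S=0$ if $\la=0$. For wave maps $\sin^2Q_{\la,k}=S$, and for Yang-Mills $Q_{\YM,\la}(2-Q_{\YM,\la})=S$. Hence $V=-\ell(\ell+1)m^2S$ in both cases. For any smooth $u$,
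\[
\LL(\sinh^{1/2}r\;u)=\sinh^{1/2}r\,\Big(\frac{-(\sinh r\,\p_r)^2u+k^2u}{\sinh^2r}+Vu\Big).
\]
Since $\sinh r\,\p_r=-\kappa\p_y$, this becomes
\begin{equation}\label{M}
\LL(\sinh^{1/2}r\;u)=m^2\sinh^{1/2}r\;Mu,\qquad M:=-\p_{yy}+\ell^2-\ell(\ell+1)S .
\end{equation}
The elementary identity
\begin{equation}\label{sech}
(\sech^\ell y)''=\big(\ell^2-\ell(\ell+1)\sech^2y\big)\sech^\ell y
\end{equation}
shows that, for $\la>0$, the positive functions
\[
\zeta:=\sech^\ell(y-a),\qquad h_0:=\sinh^{1/2}r\;\zeta
\]
satisfy $M\zeta=0$ and $\LL h_0=0$. Up to a constant factor, $\zeta$ is $\p_\la Q$.

\subsection{A comparison lemma}
Let $I\subset(0,\infty)$ be an open $r$-interval. For $h\in C^\infty(I)$ and $v\in C_c^\infty(I)$, one integration by parts gives
\begin{equation}\label{jacobi}
\big\langle(\LL-E)(hv),hv\big\rangle=\int_I\Big(h^2(\p_rv)^2+v^2\,h\,(\LL-E)h\Big)\,dr .
\end{equation}

Choose cutoffs $\chi_n\in C_c^\infty(I)$, $0\le\chi_n\le1$, that equal $1$ on any given compact subset of $I$ for large $n$. We let $\chi_n$ pass from $0$ to $1$ within distance $2/n$ of each finite endpoint, with slope $O(n)$. If $I$ is unbounded, we let it return to $0$ on $[n,2n]$, with slope $O(1/n)$. If $\phi$ is bounded on $I$ and is $O(|r-r_0|)$ at each finite endpoint $r_0$, then
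\begin{equation}\label{cut}
\|\phi\,\p_r\chi_n\|^2=O(1/n).
\end{equation}

\begin{lem}\label{l:comp}
Let $\phi$ be a mode with energy $E$, and suppose that each endpoint of $I$ is $0$, $\infty$, or a zero of $\phi$. Then no $h\in C^\infty(I)$ satisfies both $h>0$ and $(\LL-E)h>0$ on $I$.
\end{lem}

\begin{proof}
Suppose that $h$ exists. Apply \eqref{jacobi} to the two factorizations $\phi\cdot\chi_n=h\cdot(\chi_n\phi/h)$. This gives
\[
\|\phi\,\p_r\chi_n\|^2=\big\langle(\LL-E)(\chi_n\phi),\chi_n\phi\big\rangle\ge\int_I\chi_n^2\phi^2\,\frac{(\LL-E)h}{h}\,dr .
\]
The left side tends to $0$ by Lemma~\ref{l:std}(i) and \eqref{cut}. By Fatou's lemma $\phi$ vanishes on $I$, and hence everywhere, which is a contradiction.
\end{proof}

\section{The linearized operators: Analysis of the spectrum}\label{s:spec}

From now on a prime denotes $\p_y$. The next lemma removes $E$ and $\kappa$ from the comparison.

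\begin{lem}\label{l:p}
Let $\phi$ and $I$ be as in Lemma~\ref{l:comp}, and let $J$ be the $y$-interval corresponding to $I$. Then no $p\in C^\infty(J)$ satisfies both $p>0$ and $Mp-p'/y>0$ on $J$.
\end{lem}

\begin{proof}
Given such a $p$, set $h:=\sinh^{1/2}r\,\sqrt y\,p$. By \eqref{M},
\[
(\LL-E)h=m^2\sinh^{1/2}r\,\sqrt y\,\Big[Mp-\frac{p'}y+\Big(\frac1{4y^2}-\frac E{m^2}\Big)p\Big].
\]
This is positive because $E\le1/4$ and $m\ge y$, contradicting Lemma~\ref{l:comp}.
\end{proof}

\subsection{The spectrum for small $\la$}

\begin{prop}\label{p:none}
If $\Theta^2\le(\ell+2)/(\ell+1)$, then there are no modes.
\end{prop}

\begin{proof}
If $\Theta\le1$, then $y-a\ge y>0$, so $S\le\sech^2y$. If $\Theta\ge1$, then $\cosh y\le e^a\cosh(y-a)$, so $S\le\Theta^2\sech^2y$. In either case $(\ell+1)S\le(\ell+2)\sech^2y$. Take $p:=\sech^\ell y$. By \eqref{sech},
\[
\frac{Mp-p'/y}{p}=\ell(\ell+1)(\sech^2y-S)+\ell\,\frac{\tanh y}y\ge\ell\Big(\frac{\tanh y}{y}-\sech^2y\Big)>0,
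\]
where the last inequality is $\sinh2y>2y$. Now apply Lemma~\ref{l:p} with $J=(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:none} and~\ref{t:YMnone}]
The hypotheses are those of Proposition~\ref{p:none} for $\ell=1$ and $\ell=2$, respectively. So there is no threshold resonance and no eigenvalue in $(-\infty,1/4]$. The remaining assertions follow from Lemma~\ref{l:std}(iii).
\end{proof}

\subsection{Uniqueness and positivity}

\begin{prop}\label{p:one}
For every $\la\ge0$ there is at most one mode, up to scalar multiples. If it exists, it has no zeros in $(0,\infty)$ and its energy is positive.
\end{prop}

\begin{proof}
By Proposition~\ref{p:none} we may assume that $\la>0$. Suppose that a mode vanishes at the point with coordinate $y_0\in(0,\infty)$. There are two cases.
\begin{itemize}
\item If $y_0\ge a$, take $J=(y_0,\infty)$ and $p=\zeta$. Then $Mp=0$.
\item If $y_0<a$, take $J=(0,y_0)$ and $p=\tanh(a-y)$. Since $p''=-2Sp$, we have $Mp=p$ for $\ell=1$ and $Mp=4(1-S)p$ for $\ell=2$.
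\end{itemize}
In both cases $p>0$, $p'<0$ and $Mp\ge0$ on $J$, contradicting Lemma~\ref{l:p}. Thus modes have no zeros.

Suppose that $\phi_1,\phi_2$ are modes with energies $E_1<E_2$. Then $h=|\phi_2|$ is smooth and positive, and $(\LL-E_1)h=(E_2-E_1)h>0$. This contradicts Lemma~\ref{l:comp} for $\phi_1$ on $(0,\infty)$. Hence all modes have the same energy $E$, and they are proportional by Lemma~\ref{l:std}(i).

Finally, Lemma~\ref{l:comp} with $h=h_0$ excludes $E<0$. If $E=0$, then the mode is a multiple of $h_0$, because $h_0$ is bounded near $r=0$. This is impossible, since $h_0\to\infty$ as $r\to\infty$.
\end{proof}

\section{Existence of gap eigenvalues}\label{s:ex}

It remains to bound $E_0:=\inf\sigma(\LL)$ from above. The trial function is $h_0$ multiplied by a factor that vanishes at $r=\infty$.

\begin{prop}\label{p:trial}
Let $\la>0$ and $T:=\Theta^2$. Then
\begin{equation}\label{ratio}
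E_0\le\frac1T\cdot\frac{\int_0^T\tau^{\ell+1}(1+\tau)^{-2\ell}\,d\tau}{\int_0^T\tau^{\ell}(1+\tau)^{-2\ell}\,d\tau}.
\end{equation}
\end{prop}

\begin{proof}
Let $f:=1-e^{-2y}$ and $\phi:=h_0f$. Then $\phi=O(r^{k+1/2})$ as $r\to0$. As $r\to\infty$ we have $f\le2y=O(e^{-r})$, and so $\phi=O(e^{-r/2})$. Hence $\phi\in L^2$, and \eqref{cut} holds on $I=(0,\infty)$. The variational principle and \eqref{jacobi}, with $h=h_0$, $v=\chi_nf$ and $E=0$, give
\[
E_0\|\chi_n\phi\|^2\le\|h_0\,\p_r(\chi_nf)\|^2\le\big(\|h_0\,\p_rf\|+\|\phi\,\p_r\chi_n\|\big)^2 .
\]
Let $n\to\infty$, and change variables using $\sinh r=\kappa/m$ and $dr=-dy/m$. Since $f'=2e^{-2y}$, and since $f/m\ge f/\sinh y=2e^{-y}$ by \eqref{m}, we obtain
\[
E_0\le\frac{\|h_0\,\p_rf\|^2}{\|h_0f\|^2}
=\frac{\int_0^\infty\zeta^2(f')^2\,dy}{\int_0^\infty\zeta^2(f/m)^2\,dy}
\le\frac{\int_0^\infty\zeta^2e^{-4y}\,dy}{\int_0^\infty\zeta^2e^{-2y}\,dy}.
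\]
The substitution $\tau=Te^{-2y}$, under which $\zeta^2=(4\tau)^\ell(1+\tau)^{-2\ell}$, turns the last quotient into \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:YMmain}]
For wave maps, $\ell=1$ and $T\ge e^5$. We have
\[
\int_0^T\frac{\tau^2\,d\tau}{(1+\tau)^2}<T,\qquad
\int_0^T\frac{\tau\,d\tau}{(1+\tau)^2}=\log(1+T)-\frac T{1+T}>\log T-1 .
\]
So \eqref{ratio} gives $E_0<1/(2\log\Theta-1)\le1/4$.

For Yang-Mills, $\ell=2$ and $T=\la^2\ge81$. We have
\[
\int_0^T\frac{\tau^3\,d\tau}{(1+\tau)^4}<\log(1+T),\qquad
\int_0^T\frac{\tau^2\,d\tau}{(1+\tau)^4}=\frac13\Big(\frac T{1+T}\Big)^3>\frac14 .
\]
So \eqref{ratio} gives $E_0<4T^{-1}\log(1+T)$. This bound decreases in $T$, and at $T=81$ it is less than $20/81<1/4$.

In both cases $E_0$ lies below the essential spectrum. It is therefore an eigenvalue, and its eigenfunction is a mode. By Proposition~\ref{p:one}, $E_0$ is positive and simple, there is no other eigenvalue in $(-\infty,1/4]$, and there is no threshold resonance. Lemma~\ref{l:std}(iii) excludes eigenvalues above $1/4$.
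\end{proof}

\end{document}
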